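\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{{\bf k}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Polynomial algebras of semi-invariants]
{Quivers with polynomial algebras of semi-invariants.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every quiver without oriented cycles and every dimension vector
we decide whether the algebra of semi-invariants is polynomial.
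Two reductions, based on perpendicular categories and on Luna's slices,
lead either to a tame quiver or to a Schur root $\alpha$ without unstable
divisors. For such a root the algebra is polynomial if and only if the Tits
form $q$ has the same value at $\alpha$ and at $(1,\dots,1)$, unless
$\alpha=2\beta$ with $q(\beta)=-1$. In that case the answer is read off
from a del Pezzo surface.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $\kk$ of characteristic $0$.
A {\it pair} $(Q,\alpha)$ consists of a finite quiver $Q$ without oriented
cycles, with vertex set $Q_0$ and arrow set $Q_1$, and a dimension vector
$\alpha$; the vertices where $\alpha$ vanishes are discarded. The group
$G=GL(\alpha)$ acts on the space $V=R(Q,\alpha)$ of representations. Put
$G'=SL(\alpha)$, $T=G/G'$, and
$$\SI(Q,\alpha)=\kk[V]^{G'}.$$
We write $\la\beta,\gamma\ra$ for the Euler form,
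$(\beta,\gamma)=\la\beta,\gamma\ra+\la\gamma,\beta\ra$ for its symmetrization,
and $q(\beta)=\la\beta,\beta\ra$. As in \cite{sh}, Kac's canonical
decomposition is called {\it generic}.

The main theorem of Shmelkin's paper \cite[Theorem~8.6]{sh}, first obtained
by Skowro\'nski and Weyman \cite{skw}, says that for a tame quiver
$\SI(Q,\alpha)$ is a polynomial algebra or a hypersurface, and tells which
case occurs. Here we decide whether $\SI(Q,\alpha)$ is polynomial for all
pairs, tame or wild. The result is Theorem \ref{main}.

Call a pair {\it reduced} if the generic decomposition of $\alpha$ has no real
roots and the representations unstable for the canonical weight
$$\kappa=\kappa_\alpha=\la\alpha,\cdot\ra-\la\cdot,\alpha\ra$$
form a set of codimension at least $2$. In \ref{red1} and \ref{red2} we pass
from any pair to a reduced one, losing only free variables of $\SI(Q,\alpha)$.
Both steps are numerical (\ref{alg}). By \ref{split}, in a connected reduced
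pair either $Q$ is tame or $\alpha$ is a Schur root.

Call $\alpha$ {\it doubled} if $\alpha=2\beta$ with $q(\beta)=-1$. For a reduced
pair with a Schur root $\alpha$ that is not doubled we prove in \ref{schur} that
$$\SI(Q,\alpha)\ \text{is polynomial}\iff q(\alpha)=|Q_0|-|Q_1|.$$
The reason is that the Euler vector fields of a polynomial algebra lift to $V$,
so there cannot be more of them than there are arrows.
Doubled roots are true exceptions, as three $2\times2$ matrices or five lines in
${\bf P}^3$ show. For them we may assume that $(Q,\beta)$ is reduced (\ref{half}).
The moduli space $X$ of $\kappa$-semistable representations of dimension $\beta$
is then a del Pezzo surface. We prove in \ref{doubled} that $\SI(Q,2\beta)$
is polynomial if and only if every irreducible curve $\Gamma\subset X$ of
strictly semistable points satisfies $\Gamma^2\le K_X^2-6$.

Beyond tame quivers, $\SI(Q,\alpha)$ is polynomial if $V$ has a dense orbit
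\cite{sk}. It is polynomial or a hypersurface if $\alpha$ is an isotropic Schur
root (Paquette and Weyman \cite{pw}). It is a complete intersection if the
generic decomposition has one isotropic summand and the others are real
(Paquette, Prasad, and Wehlau \cite{ppw}). These results do not reach Schur roots
with $q<0$. For the invariants of $GL(\alpha)$ and quivers with cycles, the
polynomial algebras were classified by Bocklandt \cite{bo}. We do not classify
the hypersurfaces or the complete intersections among the $\SI(Q,\alpha)$.

We use the slices at locally semi-simple representations from \cite{sh}.
The lifting of vector fields as an obstruction to smoothness of a quotient goes
back to Schwarz \cite{sw}. Vector fields on fine quiver moduli spaces were computed
by means of Teleman's theorem in \cite{bbfpr}, \cite{bbfr}, \cite{bp}. We adapt
that method to the presence of strictly semistable points, which is where
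the doubled roots appear.

\section{The canonical weight and local quivers.}
We first collect known facts. An open subset is {\it big} if its complement has
codimension at least $2$. Put $A=\SI(Q,\alpha)$ and let $\pi:V\to Z=\Spec A$ be the
quotient map. Since $G'$ is connected and semisimple, $A$ is factorial and
Cohen--Macaulay, and every $G'$-stable divisor of $V$ has an equation in $A$.
Being positively graded, $A$ is polynomial if and only if it is regular.

Characters of $G$ are viewed as linear forms on ${\bf Z}^{Q_0}$. A {\it weight of}
$A$ is a character $\chi$ with $A_\chi\ne0$; only constants have weight $0$.
Schofield's determinant $c(M,W)$ is defined when $\la\dim M,\dim W\ra=0$. It is
non-zero exactly when $W$ lies in
$$M^\perp=\{W\mid \Hom(M,W)=\Ext(M,W)=0\}.$$
The functions $c(W,\cdot)$ and $c(\cdot,W)$ have weights $\la\dim W,\cdot\ra$ and
$-\la\cdot,\dim W\ra$. By \cite{dw1}, the functions of either kind span $A$ and are
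multiplicative on short exact sequences in $W$, and the weights of $\SI(Q,m\alpha)$
form a saturated semigroup independent of $m\ge1$. Perpendicular categories are
closed under kernels, cokernels, and extensions. If $\Ext(I,I)=0$ and $I$ has $t$
non-isomorphic indecomposable summands, then $I^\perp$ is the category of
representations of a quiver with $|Q_0|-t$ vertices and no oriented cycles \cite{sch1}.

A representation $M$ is $\theta$-{\it semistable} if $\theta(\dim M)=0$ and
$\theta(\dim N)\le0$ for all $N\subseteq M$. Equivalently, $f(M)\ne0$ for a
semi-invariant $f$ of weight $m\theta$, $m>0$ \cite{ki}. If $M=\bigoplus\mu_aS_a$ is
$\theta$-polystable, with pairwise non-isomorphic stable $S_a$, then $GM$ is closed
in $V_f$. Hence $M$ is locally semi-simple, that is, $G'M$ is closed
\cite[Theorem~2.1]{sh}. The slice representation at $M$ is
$(GL(\mu),R(\Sigma_M,\mu))$, where the {\it local quiver} $\Sigma_M$ has
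$\dim\Ext(S_a,S_b)$ arrows from $a$ to $b$ and may have cycles. The map
$D_M:e_a\mapsto\dim S_a$ preserves the Euler form and takes the generic
decomposition of $\mu$ to that of $\alpha$ (\cite{lbp}, \cite[5.2, 5.3]{sh}).
The slice representation for $G'$ differs by a trivial summand.

Let $\alpha=\beta+\gamma$. The pairs $N\subseteq M$ with $M\in V$ and $\dim N=\beta$ form
an irreducible rational variety of dimension $\dim V+\la\beta,\gamma\ra$. It is proper
over $V$, with relative tangent spaces $\Hom(N,M/N)$ \cite{sch2}. So its image $V_\beta$ satisfies
\begin{equation}\label{inc}
\operatorname{codim}V_\beta\ge-\la\beta,\gamma\ra,\quad
\text{with equality if }\hom(\beta,\gamma)=0.
\end{equation}
Note that $\kappa(\beta)=\la\gamma,\beta\ra-\la\beta,\gamma\ra$.

For the rest of this section assume that the generic decomposition
$\alpha=\alpha_1+\dots+\alpha_t$ has no real roots. Let $M_j$ be generic of dimension
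$\alpha_j$. Call $\theta$ {\it admissible} if all $M_j$ are $\theta$-stable. By
\cite[Theorems~4.1, 6.1]{sch2}, $M_l\in M_j^\perp$ for $j\ne l$, and $M_j$ is
$\kappa_{\alpha_j}$-stable. The function $c(M_l,\cdot)c(\cdot,M_l)$ shows that $M_j$ is
$\kappa_{\alpha_l}$-semistable. Hence $\kappa=\sum\kappa_{\alpha_l}$ is admissible. So is
$\theta_0+s\kappa$, for any weight $\theta_0$ of $A$ and any rational $s>0$.

\begin{proposition}\label{local}
Let $\theta$ be admissible, let $M\in V$ be $\theta$-polystable, and let
$\mu=\sum\mu^j$ be the generic decomposition for $\Sigma_M$. Each $\mu^j$ is the dimension
of a simple representation, and $\la\mu^j,e_a\ra\le0$, $\la e_a,\mu^j\ra\le0$ for all $a$.
A connected component of $\Sigma_M$ either supports only one $\mu^j$, or is an extended
Dynkin quiver (possibly a loop) supporting several equal isotropic $\mu^j$.
\end{proposition}
\begin{proof}
A generic point of $V$ is $\theta$-polystable. By the slice theorem \cite{lu1},
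generic orbits in $R(\Sigma_M,\mu)$ are closed, so the generic summands are simple.
As $q(\mu^j)\le0$, there are infinitely many simple representations of dimension
$\mu^j$, and the inequalities follow.

For $j\ne l$ we have $(\mu^j,\mu^l)=0$. Thus $(\mu^j,e_a)=0$ on the support of $\mu^l$,
whereas $(\mu^j,e_a)<0$ at a vertex outside the support of $\mu^j$ and adjacent to it.
Both supports are connected. Hence they are either disjoint and non-adjacent, or equal.
In the latter case $\mu^j$ and $\mu^l$ are positive radical vectors on their support.
So the support is an extended Dynkin quiver, which has only one isotropic Schur root.
\end{proof}

We need a result of Crawley-Boevey \cite[Theorem~1.2, Corollary~5.7]{cb} on simple
modules over preprojective algebras. Applied to a simple representation of a quiver,
of dimension $\mu$, it gives
\begin{equation}\label{cb}
(\nu,\mu-\nu)\le-2\quad\text{for all }0<\nu<\mu.
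\end{equation}

\begin{corollary}\label{gap}
Let $\theta$ be admissible. Suppose that a $\theta$-semistable point of $V$ has a
subrepresentation of dimension $\beta\ne0,\alpha$ with $\theta(\beta)=0$, and put
$\gamma=\alpha-\beta$. Then either $(\beta,\gamma)\le-2$ or
$\la\beta,\gamma\ra=\la\gamma,\beta\ra=0$. If $\alpha$ is a Schur root, the first case holds.
\end{corollary}
\begin{proof}
For the associated polystable $M$ we have $\beta=D_M(\nu)$ with $0<\nu<\mu$. Consider
each component of $\Sigma_M$ separately. By (\ref{cb}), a component of the first kind
contributes at most $-2$ to $(\nu,\mu-\nu)$, unless $\nu$ or $\mu-\nu$ vanishes on it.
An extended Dynkin component contributes $-2q(\nu)\le-2$, unless $\nu$ is proportional
to $\mu$ on it. In both exceptional cases the contributions to
$\la\nu,\mu-\nu\ra$ and $\la\mu-\nu,\nu\ra$ are zero.
\end{proof}

\section{Two reductions.}
\begin{definition}
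Let $V^{ss}$ be the set of $\kappa$-semistable points. A pair is {\it reduced} if the
generic decomposition of $\alpha$ has no real roots and $V^{ss}$ is big.
\end{definition}

\begin{proposition}\label{red1}
If the generic decomposition of $\alpha$ contains a real root $\varepsilon$, then $A$ is
a polynomial extension of $\SI(Q',\alpha')$ for a pair $(Q',\alpha')$, possibly empty,
with fewer vertices.
\end{proposition}
\begin{proof}
A generic $M\in V$ has an indecomposable summand $E$ of dimension $\varepsilon$, and
$\Ext(E,M)=\Ext(M,E)=0$. Let $I\subseteq M$ be the sum of the images of all maps $E\to M$.
Put $\beta=\dim I$ and $\gamma=\alpha-\beta$. Since $\Ext$ is right exact,
$\Ext(E,I)=\Ext(I,E)=\Ext(I,I)=0$. Every map $E\to M/I$ lifts to $M$ and so is zero;
hence $\Hom(I,M/I)=0$. By (\ref{inc}), $\la\beta,\gamma\ra=0$. Thus $M/I\in I^\perp$.

Let $S_a$ be the composition factors of $M/I$ in $I^\perp$, with multiplicities
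$\alpha'_a>0$. The simple objects of $I^\perp$ have linearly independent dimensions, so
these data do not depend on the generic $M$. The iterated extensions of the $S_a$ form
a category ${\mathcal B}$. There is an exact equivalence $\Phi$ from the representations
of a quiver $Q'$ onto ${\mathcal B}$, where $Q'$ is a full subquiver of the quiver of $I^\perp$.
Let $W_1,\dots,W_j$ be the simple objects of $I^\perp\cap{\mathcal B}^\perp$. Their
dimensions and those of the $S_a$ are linearly independent, because the Euler form is
unitriangular on them. Put $t_i=c(\cdot,W_i)\ne0$, and let $A^0\subseteq A$ be the
subalgebra spanned by the $c(\cdot,W)$ with $W\in{\mathcal B}$.

Suppose that $c(M,W)\ne0$ for generic $M$. Then $W$ is perpendicular to $M$ and $E$, hence
to $I$ and $M/I$. Let $W^0$ be the largest subobject of $W$ in ${\mathcal B}$. We have
$\Hom(S_a,W/W^0)=0$ and $\Ext(M/I,W/W^0)=0$. Therefore
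$$0=\la\gamma,\dim W/W^0\ra=-\sum_a\alpha'_a\dim\Ext(S_a,W/W^0),$$
and $W/W^0\in I^\perp\cap{\mathcal B}^\perp$. By multiplicativity,
$A=A^0[t_1,\dots,t_j]$. The weights show that this is a polynomial extension.

The functor $\Phi$ is given by a bimodule, so $x\mapsto I\oplus\Phi x$ is a morphism
$R(Q',\alpha')\to V$. Consider the pull-back of $A^0$ along it. The functions
$c(\Phi x,\Phi W')$ and $c(x,W')$ of $x$ are proportional. Indeed, $\Phi$ preserves $\Hom$
and $\Ext$, so applying it to the standard resolution of the universal family shows that they
are determinants of two square presentations of the same $\Ext$-module over
$\kk[R(Q',\alpha')]$. Hence $A^0$ maps onto $\SI(Q',\alpha')$, and different weights go to
different weights. Finally, the weight of a non-zero semi-invariant $h\in A^0$ vanishes on
$\beta$. So $h(I\oplus M/I)=h(M)\ne0$ for generic $M$, in a basis adapted to $I$. Thus the
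pull-back is injective.
\end{proof}

\begin{proposition}\label{red2}
Let the generic decomposition of $\alpha$ have no real roots. Let $f_1,\dots,f_r$ be the
equations of the prime divisors in $V\setminus V^{ss}$, let $\chi_i$ be their weights, and
put $f=f_1\cdots f_r$.

{\bf 1.} There are linear forms $\lambda_i$ with $\lambda_i(\chi_i)=1$ that vanish on the
weights of all irreducible semi-invariants not proportional to $f_i$.

{\bf 2.} $V_f$ has a unique closed orbit. Its local quiver and multiplicities form a reduced
pair $(Q',\alpha')$, and $A\cong\SI(Q',\alpha')[f_1,\dots,f_r]$.
\end{proposition}
\begin{proof}
{\bf 1.} Otherwise the weights of the semi-invariants prime to $f_i$ span all weights of $A$
over ${\bf Q}$. Then two of them satisfy $\theta_1=\theta_0+m\kappa$ with $m>0$. A generic
point $M$ of $Y=\{f_i=0\}$ is $\theta_1$-semistable and $\kappa$-unstable. Take the largest
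$s\ge m$ such that $M$ is semistable for $\theta=\theta_0+s\kappa$. Then $M$ has a
subrepresentation of dimension $\beta$ with $\theta(\beta)=0$ and $\kappa(\beta)>0$. As $M$ is
generic, $Y\subseteq V_\beta$. For $\gamma=\alpha-\beta$, (\ref{inc}) now gives
$\la\gamma,\beta\ra>\la\beta,\gamma\ra\ge-1$. This contradicts Corollary \ref{gap}.

{\bf 2.} By {\bf 1}, $A=A^0[f_1,\dots,f_r]$ is a polynomial extension of its part $A^0$ of
degree $0$ for all $\lambda_i$. In particular $\kk[V_f]^G=\kk$. By \cite{lu1},
$$V_f\cong G*_HR(Q',\alpha'),\qquad H=GL(\alpha'),$$
where $\bigoplus\alpha'_aS_a$ represents the closed orbit. The quiver $Q'$ has no oriented
cycles, since $H$ has only constant invariants. So the Euler form is unitriangular on the
vectors $\dim S_a$, and they are part of a basis of ${\bf Z}^{Q_0}$. It follows that
$H\cap G'=SL(\alpha')$ and that $H/SL(\alpha')$ is a direct factor of $T$. Hence
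\begin{equation}\label{loc}
A_f\cong\SI(Q',\alpha')\otimes\kk[G/HG'].
\end{equation}
Comparing units, we see that the $f_i$ are coordinates on the torus $G/HG'$. Setting them
equal to $1$ gives $A^0\cong\SI(Q',\alpha')$. The generic decomposition of $\alpha'$ has no
real roots, and $\kappa_\alpha$ restricts to $\kappa_{\alpha'}$. Since $V^{ss}\cap V_f$ is big
in $V_f$, the new pair is reduced.
\end{proof}

Both reductions can be made numerical. The dimensions of subrepresentations of a generic
representation, the numbers $\hom(\beta,\gamma)$, the cone of weights of $A$, and the generic
and $\theta$-stable decompositions are computed recursively from the Euler form
(\cite{sch2}, \cite{dw2}). Here the $\theta$-stable decomposition lists the dimensions of the
stable factors of a generic representation. It determines a local quiver with multiplicities.

\begin{algorithm}\label{alg}
{\bf 1.} While the generic decomposition of $\alpha$ has a real root $\varepsilon$, take the
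smallest dimension $\beta$ of a subrepresentation of a generic representation with
$\la\varepsilon,\beta\ra=\la\varepsilon,\alpha\ra$. Pass to the local quiver of the
$\la\beta,\cdot\ra$-stable decomposition of $\alpha-\beta$.

{\bf 2.} List the decompositions $\alpha=\beta+\gamma$ with
\begin{equation}\label{div}
\hom(\beta,\gamma)=0,\qquad\la\beta,\gamma\ra=-1,\qquad\la\gamma,\beta\ra\ge0.
\end{equation}
For each of them exactly one extremal ray of the cone of weights is positive on $\beta$. Let
$\chi$ be a sum of generators of these rays. Pass to the local quiver of the $\chi$-stable
decomposition of $\alpha$.

The resulting pair is reduced, and $A$ is a polynomial extension of its algebra of
semi-invariants.
\end{algorithm}
\begin{proof}
In the proof of \ref{red1} we have $\la\varepsilon,\dim I\ra=\la\varepsilon,\alpha\ra$. Any
$N\subseteq M$ with this property has $\Hom(E,N)=\Hom(E,M)$, so it contains $I$. The quotient
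$M/I$ is generic, and the $S_a$ are $\la\beta,\cdot\ra$-stable by the dual of
\cite[Proposition~4.1]{sh}. So step {\bf 1} is \ref{red1}.

By (\ref{inc}), each decomposition (\ref{div}) gives an unstable divisor $V_\beta$. Every
unstable prime divisor $\{f_i=0\}$ arises in this way, from the first term of the
Harder--Narasimhan filtration of its generic point. The weights of semi-invariants prime to
$f_i$ are non-positive on $\beta$, while $\kappa(\beta)>0$. So the ray in question is that of
$\chi_i$, and step {\bf 2} is \ref{red2}.
\end{proof}

\section{Reduced pairs.}
The connected components of a reduced pair are reduced.

\begin{proposition}\label{split}
Let $(Q,\alpha)$ be reduced and connected. Then $\alpha$ is a Schur root, or $Q$ is an extended
Dynkin quiver with minimal imaginary root $\delta$ and $\alpha=p\delta$, $p\ge2$.
\end{proposition}
\begin{proof}
Let $\delta$ occur $p$ times in the generic decomposition. A generic representation has a
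canonical projector onto the sum of its summands of dimension $\delta$. We claim that this
projector is a regular function on $V^{ss}$. Let $M$ be $\kappa$-polystable. By \ref{local}, the
$\mu^j$ with $D_M(\mu^j)=\delta$ fill a union of components of $\Sigma_M$. Let $e\in\End(M)$ be
the corresponding central idempotent. On the \'etale neighborhood of $GM$ given by the slice
theorem, the map $[g,x]\mapsto geg^{-1}$ agrees generically with our projector. These maps
therefore descend to $V^{ss}$, as claimed.

Since $V^{ss}$ is big, we get an equivariant family of idempotents of rank $p\delta$ on all of
$V$. Its value at $0$ is $G$-invariant, hence equal to $0$ or $1$ at each vertex. So $p\delta$
and $\alpha-p\delta$ have disjoint supports. They are orthogonal and $Q$ is connected, so
$\alpha=p\delta$.

Let $p\ge2$; then $q(\delta)=0$. Let $S_a$ be the stable factors of some $M\in V^{ss}$.
Comparing them with a generic representation of dimension $\delta$ gives
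$\la\delta,\dim S_a\ra\le0$ and $\la\dim S_a,\delta\ra\le0$. As
$\la\delta,\alpha\ra=\la\alpha,\delta\ra=0$, all these numbers vanish. Fix a stable $S$ of
dimension $\delta$. It has no extensions with any $S_a\not\cong S$, so the factors of $M$
isomorphic to $S$ make up a direct summand. Hence each of the conditions $\Hom(S,M)\ne0$ and
$\Hom(M,S)\ne0$ means that $S$ embeds in $M$. Thus $c(S,\cdot)$ and $c(\cdot,S)$ have the same
irreducible zero set. Their weights $\la\delta,\cdot\ra$ and $-\la\cdot,\delta\ra$ are then
positively proportional, and they are equal because the Euler form is unimodular. So
$(\delta,\cdot)=0$, and $Q$ is an extended Dynkin quiver.
\end{proof}

Let ${\mathfrak g}$ and ${\mathfrak g}'$ be the Lie algebras of $G$ and $G'$. The next statement
is due to Belmans and Petrella \cite{bp} when the stable locus is big.

\begin{proposition}\label{van}
Let $(Q,\alpha)$ be reduced and let $F$ be a direct summand of the $G$-module
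$V\oplus{\mathfrak g}$. Then $H^m(V^{ss},F\otimes\OO)^G=0$ for $m>0$.
\end{proposition}
\begin{proof}
An unstable stratum corresponds to a Harder--Narasimhan type $(d^1,\dots,d^l)$. Its
one-parameter subgroup has weights $k_1>\dots>k_l$ on the factors. Put
$$\eta=-\sum_{i<j}(k_i-k_j)\la d^i,d^j\ra.$$
Teleman's theorem (\cite{te}, \cite[Theorem~3.29]{hl}; see \cite{bbfpr} for quivers) says that
$H^m(V,F\otimes\OO)^G=H^m(V^{ss},F\otimes\OO)^G$ if, for each stratum, all weights of its
subgroup on $F$ have absolute value less than $\eta$. In our case they are bounded by $k_1-k_l$.

For $c<l$ put $\beta_c=d^1+\dots+d^c$. Then $\hom(\beta_c,\alpha-\beta_c)=0$ and $V_{\beta_c}$
is unstable. So $\la\beta_c,\alpha-\beta_c\ra\le-2$ by (\ref{inc}), and
$$\eta=-\sum_c(k_c-k_{c+1})\la\beta_c,\alpha-\beta_c\ra\ge2(k_1-k_l).\qedhere$$
\end{proof}

\section{Vector fields on the quotient.}
We use two standard dimension counts (cf. \cite{kr}). The representations that split into
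summands of dimensions $\beta_1,\dots,\beta_l$ form a set of dimension at most
$\dim G-\sum q(\beta_i)$. Its codimension is therefore at least
\begin{equation}\label{count1}
-\tfrac12\sum_i(\beta_i,\alpha-\beta_i).
\end{equation}
The pairs $(M,\varphi)$ with $\varphi\in\End(M)$, $\varphi^2=0$, and
$\dim\operatorname{Im}\varphi=\beta\ne0$ form a vector bundle over a conjugacy class, of total
dimension $\dim G-q(\beta)-q(\alpha-\beta)$. Since $\varphi$ can be rescaled, such $M$ form a set
of codimension at least
\begin{equation}\label{count2}
1-(\beta,\alpha-\beta).
\end{equation}
A representation $M$ is {\it Schurian} if $\End(M)=\kk$. Let $U\subseteq V$ be the open set of
points with finite stabilizer in $G'$; it contains the Schurian points.

\begin{proposition}\label{stab}
Let $(Q,\alpha)$ be reduced and $\alpha$ a Schur root. Then the set of Schurian points is big. If
$\alpha$ is not doubled, then $V^{ss}\setminus U$ has codimension at least $3$.
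\end{proposition}
\begin{proof}
Let $\beta\ne0,\alpha$ be the dimension of the image of an endomorphism of $M\in V^{ss}$. Then
$\kappa(\beta)=0$. So $(\beta,\alpha-\beta)$ is even, and it is at most $-2$ by \ref{gap}. The
first assertion follows from (\ref{count1}) and (\ref{count2}).

If $M\notin U$, then $\End(M)\cap{\mathfrak g}'$ contains a non-zero nilpotent or semisimple
element. By the same counts, nilpotent elements and elements with at least three eigenvalues
occur in codimension at least $3$. If there are two eigenvalues, then the vanishing of all traces
forces the eigenspaces to have proportional dimensions $a\beta_0$ and $b\beta_0$, with $\beta_0$
indivisible. The codimension is then at least $-2ab\,q(\beta_0)$. This positive even number equals
$2$ only if $\alpha$ is doubled.
\end{proof}

On $U$ the action of $G'$ gives an exact sequence of vector bundles
\begin{equation}\label{seq}
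0\to{\mathfrak g}'\otimes\OO\to V\otimes\OO\to{\mathcal F}\to0.
\end{equation}
The following facts are special cases of results of Knop \cite{kn}.

\begin{proposition}\label{knop}
Suppose that $U$ is big. Then $d=\dim Z$ equals $|Q_0|-q(\alpha)$, and:

{\bf 1.} $d\pi$ identifies ${\mathcal F}$ with $\pi^*T_Z$ on a big open subset of $V$.

{\bf 2.} The canonical module of $A$ is generated by a form of weight $\kappa$ and degree $\dim V$.

{\bf 3.} Any $d$ algebraically independent homogeneous elements of $A$ whose degrees add up to
$\dim V$ generate $A$.
\end{proposition}
\begin{proof}
We have $d=\dim V-\dim G'=|Q_0|-q(\alpha)$. A $G'$-stable prime divisor $Y=\{h=0\}$ of $V$
dominates the divisor $\{h=0\}$ of the normal variety $Z$. At a generic point of $Y$ the map between
these divisors is smooth and $dh\ne0$, so $\pi$ is smooth there. This proves {\bf 1}.

The canonical module is free, as $A$ is factorial. By {\bf 1}, its generator pulls back to the
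contraction of the volume form of $V$ with a basis of ${\mathfrak g}'$. This gives {\bf 2}.

For elements $h_i$ as in {\bf 3}, the form $dh_1\wedge\dots\wedge dh_d$ is a generator, by its
degree. So for any homogeneous $h\in A$ we have $dh=\sum a_i\,dh_i$ with $a_i\in A$. Contraction with
the Euler field shows that the $h_i$ generate the maximal graded ideal.
\end{proof}

\begin{theorem}\label{schur}
Let $(Q,\alpha)$ be reduced and $\alpha$ a Schur root. Then $q(\alpha)\le|Q_0|-|Q_1|$. If equality
holds, then $A$ is polynomial. The converse is true if $\alpha$ is not doubled.
\end{theorem}
\begin{proof}
The inequality says that $d\ge|Q_1|$. The torus $(\kk^*)^{Q_1}$ rescaling the arrows acts on $Z$.
Suppose that an element $x$ of its Lie algebra kills $A$. By \ref{stab} and \ref{knop}.1,
$xM=\varphi(M)\cdot M$ for a unique morphism $\varphi:U\to{\mathfrak g}'$. This morphism is
$G$-equivariant and extends to $V$. Hence $\varphi(0)\in({\mathfrak g}')^G=0$, and comparison of
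linear terms gives $x=0$. So the torus acts with a finite kernel, and $d\ge|Q_1|$.

If $d=|Q_1|$, the torus has a dense orbit in $Z$, so its eigenspaces in $A$ are lines. By unique
factorization, distinct monomials in the irreducible eigenvectors have distinct eigenvalues. These
eigenvectors therefore generate $A$ freely.

Conversely, let $\alpha$ be not doubled and let $A=\kk[h_1,\dots,h_d]$. We may take the $h_i$ to be
homogeneous semi-invariants. The vector fields $\xi_i=h_i\,\partial/\partial h_i$ are
$T$-invariant. By \ref{knop}.1 they define $G$-invariant sections of ${\mathcal F}$ on $U$.
By \ref{stab} and \ref{van},
$$H^1(U\cap V^{ss},{\mathfrak g}'\otimes\OO)^G=H^1(V^{ss},{\mathfrak g}'\otimes\OO)^G=0.$$
So by (\ref{seq}) each $\xi_i$ lifts to an invariant vector field on the big set $U\cap V^{ss}$,
hence on $V$. As $\xi_i$ preserves degrees, the linear part of a lift is again a lift. It lies in
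the Lie algebra of the centralizer $GL(V)^G=\prod GL(a_{uv})$, where $a_{uv}$ is the number of
arrows from $u$ to $v$. This group has rank $|Q_1|$, and the $\xi_i$ are linearly independent
commuting semisimple operators. Hence $d\le|Q_1|$.
\end{proof}

\section{Doubled roots.}
In this section and the next, $\beta$ is a Schur root with $q(\beta)=-1$. It is indivisible. By
\cite[Theorem~3.8]{sch2}, the doubled Schur roots are exactly the vectors $2\beta$ for such
$\beta$. Put $n=|Q_0|$ and
$$A=\SI(Q,\beta),\qquad B=\SI(Q,2\beta),\qquad C=\bigoplus_\chi S^2A_\chi\subseteq A\otimes A,$$
where $S^2$ denotes symmetric tensors. These algebras have dimensions $n+1$, $n+4$, and $n+3$.

The space $R(Q,\beta)^2$ of direct sums is the fixed space of the torus
$\{(t,t^{-1})\}\subseteq SL(2\beta)$. The invariants of the normalizer of this torus on
$R(Q,\beta)^2$ form the algebra $C$. So the restriction $\rho:B\to C$ is finite \cite{lu2}. Generic
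direct sums have closed $SL(2\beta)$-orbits, and two of them are conjugate only under the normalizer.
Hence the kernel of $\rho$ is generated by an irreducible semi-invariant $\Delta$, and $C$ is the
normalization of $B/(\Delta)$.

\begin{proposition}\label{sym}
Let $(Q,\beta)$ be reduced.

{\bf 1.} The weights of the elements of $C$ not vanishing on a given $T$-stable prime divisor of
$\Spec C$ span a space of dimension $n-1$.

{\bf 2.} $C=B/(\Delta)$, and $\Delta$ has weight $\kappa_\beta$.

{\bf 3.} The hypersurface $\{\Delta=0\}$ is singular at some smooth point of $\Spec B$.
\end{proposition}
\begin{proof}
Let $Y=\{h=0\}$ be a $GL(\beta)$-stable prime divisor of $R(Q,\beta)$. By \ref{stab}, its generic
orbits have codimension $1$ in $Y$. So generic $T$-orbits in $\Spec A/(h)$ have dimension $n-1$,
and the weights of $A/(h)$ span the annihilator of $\beta$. As $\beta$ is indivisible, one of these
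weights, $\theta$, is non-zero on all $0<\nu<\beta$. Generic points of $Y$ are then $\theta$-stable.

A $T$-stable prime divisor of $\Spec C$ is dominated by a $GL(\beta)^2$-stable prime divisor of
$R(Q,\beta)^2$. The latter either dominates both factors or is a product of one factor with such a
$Y$. This proves {\bf 1}. It also shows that the pairs $(M,M')$ of non-isomorphic representations,
stable for a common weight, form a big set $\Omega$; indeed, isomorphic pairs have codimension $2$.

For $(M,M')\in\Omega$ the stabilizer of $M\oplus M'$ in $SL(2\beta)$ is $\kk^*$. Its slice is the
sum of a trivial module and the two lines $\Ext(M,M')$ and $\Ext(M',M)$, which have opposite
weights. Let $x,y$ be coordinates on these lines. Locally $\Spec B$ is smooth, $xy$ is one of its
coordinates, and $\{\Delta=0\}$ is given by $xy=0$. Since the singular locus is $T$-stable, the
Cohen--Macaulay ring $B/(\Delta)$ is regular in codimension $1$. So it is normal and equals $C$.

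The Hessian of $\Delta$ is a nowhere vanishing section of $\Ext(M,M')^*\otimes\Ext(M',M)^*$ on
$\Omega$. Each $\Ext$-line is the determinant of the standard complex computing it. Accordingly
$x$ and $y$ can be chosen globally, with $GL(\beta)^2$-weights
$(-\la\cdot,\beta\ra,\la\beta,\cdot\ra)$ and $(\la\beta,\cdot\ra,-\la\cdot,\beta\ra)$. As $\Omega$ is
big, the Hessian is a constant multiple of $xy$. This proves {\bf 2}.

At $M\oplus M$, with $M$ stable, the stabilizer is $SL_2$. The non-trivial part of the slice
consists of two traceless matrices $a,b$. Their invariants ${\rm tr}\,a^2$, ${\rm tr}\,ab$,
${\rm tr}\,b^2$ are independent generators, and the direct sums are given by the singular equation
$({\rm tr}\,ab)^2={\rm tr}\,a^2\,{\rm tr}\,b^2$.
\end{proof}

The pair $(Q,\beta)$ need not be reduced when $(Q,2\beta)$ is. The next proposition removes this
difficulty.

\begin{proposition}\label{half}
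Let $(Q,2\beta)$ be reduced, and let $(Q',\beta')$ be obtained from $(Q,\beta)$ by \ref{red2}. Then
$B$ is isomorphic to a polynomial extension of $\SI(Q',2\beta')$.
\end{proposition}
\begin{proof}
Use the notation of \ref{red2} for $(Q,\beta)$. Since $f_i$ spans its weight space, we may take
$f_i=c(W_i,\cdot)$. Let $F_i=c(W_i,\cdot)\in B$ and $F=\prod F_i$. The algebras $A$ and $B$ have the
same weights. So the $\lambda_i$ define a ${\bf Z}_+^r$-grading of $B$, and the $F_i$ are irreducible.
If $M$ represents the closed orbit of $R(Q,\beta)_f$, then $M\oplus M$ has a closed orbit in
$R(Q,2\beta)_F$, with slice $R(Q',2\beta')$. As $Q'$ has no oriented cycles, the quotient of
$R(Q,2\beta)_F$ by $GL(2\beta)$ is a point. As in (\ref{loc}), we obtain
$$B_F=B'[F_1^{\pm1},\dots,F_r^{\pm1}],\qquad B'\cong\SI(Q',2\beta'),$$
where $B'$ is the part of degree $0$.

For non-zero $h\in B'$ let $\deg_ih\ge0$ be the order of its pole along $F_i=0$. Then $B$ is spanned
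by the products $h\prod F_i^{m_i}$ with $m_i\ge\deg_ih$. The part $B^0$ of degree $0$ in $B$ is
factorial. It is algebraically closed in $B'$, because the $-\deg_i$ are valuations. Also
$C=C^0[\rho(F_1),\dots,\rho(F_r)]$, where $C^0$ is the algebra $C$ of the reduced pair $(Q',\beta')$.
It has dimension $\dim B'-1$ and is finite over $B^0$.

If $B^0=B'$, we are done. Otherwise $\dim B^0=\dim B'-1$, and $B^0\to C^0$ is injective. It suffices
to prove that $B'=B^0[y]$ for some $y$. Indeed, $B$ is then freely generated over $B^0$ by the $F_i$
and $y\prod F_i^{\deg_iy}$.

Say $\deg_1$ is not identically zero. The elements with $\deg_1=0$ form a proper algebraically closed
subalgebra of $B'$, which must be $B^0$. So we may invert $F_2,\dots,F_r$, split off these Laurent
variables, and assume that $r=1$. Now $B/(\Delta)\subseteq C$ is finite over $B^0[F]$, and $\Delta$
has positive degree. Hence the graded Cohen--Macaulay domain $\overline B=B/(F)$ is a finite extension
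of the polynomial ring $B^0[\Delta]$. In particular, its components $\overline B_j$ are reflexive
$B^0$-modules.

By \ref{knop}.2, the canonical module of $\overline B$ is generated in degree
$2\lambda_1(\kappa_\beta)-1$. This degree is positive, since $f_1$ divides all elements of
$A_{\kappa_\beta}\ne0$. Let $K$ be the fraction field of $B^0$. By duality, the one-dimensional graded
domain $K\otimes\overline B$ has no local cohomology in degrees $\ge0$. So it is the non-negative part
of its graded field of fractions, that is, a polynomial ring in one variable over $K$. Thus every
$\overline B_j$ is free of rank at most $1$.

Let $y$ generate the first non-zero $\overline B_j$ with $j>0$. If $\overline B\ne B^0[y]$, then a power
of $y$ lies in $b\overline B$ for a prime semi-invariant $b\in B^0$. Let ${\mathfrak p}$ be a minimal
prime over $b\overline B$. It is $T$-stable and contains $y$, and $\overline B/{\mathfrak p}$ is a finite
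extension of $(B^0/b)[\Delta]$. By \ref{sym}.1 applied to $C^0$, the weights of
$\overline B/{\mathfrak p}$ generate a subgroup of finite index in the lattice generated by the weights of
$B$. But the stabilizers of $T$ on $\Spec B$ are connected, being images of automorphism groups of
representations. So this subgroup is the whole lattice, and $(\overline B/{\mathfrak p})_j\ne0$ for all
large $j$.

Since $\overline B/{\mathfrak p}$ is torsion-free over $B^0/b$, it follows that
${\mathfrak p}\cap\overline B_j=b\overline B_j$ for large $j$. Thus $y\Delta^m\in b\overline B$ for some
$m$. As $b,\Delta$ is a regular sequence, $y\in b\overline B$, a contradiction. Therefore
$\overline B=B^0[y]$. Lifting $y$ gives $B=B^0[F,y]$ and $B'\cong B/(F-1)=B^0[y]$.
\end{proof}

\section{Del Pezzo surfaces.}
Now let $(Q,\beta)$ be reduced. Let $V$ and $G$ refer to this pair, and let
$p:V^{ss}\to X=V^{ss}/\!\!/G$ be the quotient map. Denote by $\Gamma\subset X$ the set of strictly
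semistable points and by $\Gamma_1,\dots,\Gamma_s$ its irreducible components. Put
$$C_X=\bigoplus_{L\in{\rm Pic}X}S^2H^0(X,L).$$

\begin{proposition}\label{surface}
{\bf 1.} $X$ is a smooth del Pezzo surface with $K_X^2\ge5$, and $\Gamma$ is a curve with normal
crossings, possibly empty.

{\bf 2.} Let $N_i$ be the normal bundle of the normalization of $\Gamma_i$. Then the map
$H^0(X,T_X)\to\bigoplus H^0(N_i)$ is surjective.

{\bf 3.} Let $g_i$ be an equation of $\Gamma_i$. There are integers $m_i\ge2$ such that
$$C=C_X[x_{ij}\mid i\le s,\ j\le m_i]\big/\big(x_{i1}\cdots x_{im_i}-g_i\otimes g_i\mid i\le s\big).$$
\end{proposition}
\begin{proof}
Let $(\Sigma,\mu)$ be the local quiver at a $\kappa$-polystable point. By \ref{local} it is strongly
connected. Since $\kappa$ vanishes on the summands, $\la\mu,e_a\ra=\la e_a,\mu\ra\le0$. Moreover
$\sum\mu_a\la\mu,e_a\ra=-1$. So there is one vertex $a_0$ with $\mu_{a_0}=1$ where the sums of $\mu$ over
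the incoming and over the outgoing neighbors, counted with arrows, both equal $2$. At any other vertex
$a$ both sums equal $\mu_a$.

Suppose that $m=\max\mu_a\ge2$ and let $\mu_a=m$. An arrow from $a$ ends at a vertex of dimension $m$ or
at $a_0$, and at most one ends at $a_0$. The outgoing sum is $m$, so none does. This contradicts strong
connectedness. Hence $\mu=(1,\dots,1)$, and $\Sigma$ consists of two oriented cycles through $a_0$.
The products $u,v$ of the arrows of these cycles are local coordinates on $X$. The branches of $\Gamma$
are those of $u=0$ and $v=0$ whose cycle is not a loop. So $X$ is smooth and $\Gamma$ has normal crossings.

These charts also show that $p$ is equidimensional, and that it is smooth with scalar stabilizers on a
big set. So $p^*(-K_X)$ is the trivial bundle linearized by $\kappa$, and $-K_X$ is ample. The divisor
$p^*\Gamma_i$ is reduced. It has $m_i\ge2$ components: over a generic point of $\Gamma_i$ there is one
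non-rigid stable factor, and it is a subobject generically on just one local branch. Each component is
open in some $V_\nu$, so $\Gamma_i$ is rational.

In a chart, the invariant vector fields modulo those of the torus are generated by $u\partial_u$ and
$v\partial_v$, with $\partial_u$ or $\partial_v$ instead for a loop. This gives an exact sequence
$$0\to p_*({\mathfrak g}/\kk\otimes\OO)^G\to p_*(V\otimes\OO)^G\to T_X(-\log\Gamma)\to0.$$
By \ref{van}, $H^1(T_X(-\log\Gamma))=0$, which proves {\bf 2}. Since
$\deg N_i=-K_X\Gamma_i-2\ge-1$, we also get $H^1(T_X)=0$. Thus $2K_X^2-10=\chi(T_X)\ge0$.

Let $x_{ij}\in A$ be equations of the components of $p^*\Gamma_i$, so that $g_i=\prod_jx_{ij}$. Every
other irreducible semi-invariant is pulled back from $X$. A ratio of two semi-invariants of one weight is
a rational function on $X$, so it has equal orders along $x_{i1},\dots,x_{im_i}$. Hence each non-zero
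$A_\chi$ equals $x\,H^0(X,L)$, for a unique $L$ and a unique monomial $x$ in the $x_{ij}$ divisible by no
$g_i$. Taking symmetric squares, and writing $x_{ij}$ for $x_{ij}\otimes x_{ij}$, we get {\bf 3}.
\end{proof}

\begin{proposition}\label{models}
$C_X=P_X/(\Delta_X)$, where $P_X$ is a polynomial algebra graded by ${\rm Pic}X$ and $\Delta_X$ has degree
$-K_X$ and no linear term. The degree $L$ of each variable satisfies $L^2\le K_X^2-6$.
\end{proposition}
\begin{proof}
The algebra $C_X$ depends only on $X$. By \ref{sym}, it suffices to realize each $X$ by one reduced pair
with $\Gamma=\emptyset$, and to check that its algebra $B$ is polynomial with the stated degrees.

We use the usual models (cf. \cite{frs}). For ${\bf P}^1\times{\bf P}^1$ take the quiver
$\circ\rightrightarrows\circ\rightrightarrows\circ$. For ${\bf P}^2$ blown up at $j\le3$ points take three
parallel arrows and replace $j$ of them by $\circ\to\circ\leftarrow\circ$. With $\beta=(1,\dots,1)$, the
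algebra $A$ is the Cox ring of the toric surface $X$, and the arrows correspond to the boundary curves.

Each of these graphs has three closed walks without repeated edges, counted by their edge sets, and each
edge lies on two of them. In dimension $2\beta$ take the determinants of the arrows and the traces along
these walks, using the adjugate matrix for an arrow passed backwards. These $|Q_1|+3=\dim B$ functions are
algebraically independent, because ${\rm tr}\,a$, ${\rm tr}\,b$, ${\rm tr}\,ab$ are independent on
$SL_2\times SL_2$. Their degrees add up to $4|Q_1|=\dim R(Q,2\beta)$. For a strongly connected orientation
of the graph, $2\beta$ is the dimension of a simple representation. So (\ref{cb}), (\ref{count1}), and
(\ref{count2}) show that \ref{knop}.3 applies, and our functions generate $B$.

A determinant has the class of its boundary curve. A trace has half the sum of the classes along its walk.
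The largest value of $L^2$ is therefore $2$ for ${\bf P}^1\times{\bf P}^1$, and $1,1,1,0$ for $j=0,1,2,3$.

For $K_X^2=5$ take five points on ${\bf P}^1$, that is, $\beta=(1,1,1,1,1;2)$. By the Pl\"ucker embedding,
$B$ is the algebra of $SO_6$-invariants of five isotropic vectors. It is freely generated by their ten
scalar products, whose degrees are the ten $(-1)$-curves.
\end{proof}

\begin{theorem}\label{doubled}
Let $(Q,\beta)$ be reduced, with $\beta$ a Schur root and $q(\beta)=-1$. Then $\SI(Q,2\beta)$ is polynomial
if and only if $\Gamma_i^2\le K_X^2-6$ for all $i$.
\end{theorem}
\begin{proof}
Let ${\mathfrak m}$ be the maximal graded ideal of $C_X$. We show that both conditions are equivalent to
the following one:
\begin{equation}\label{indep}
\text{the elements }g_i\otimes g_i\text{ are linearly independent in }{\mathfrak m}/{\mathfrak m}^2.
\end{equation}

By \ref{surface}.3 and \ref{models}, $C$ is generated by $\dim C+1=\dim B$ elements exactly when
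(\ref{indep}) holds. So if $B$ is polynomial, then (\ref{indep}) holds by \ref{sym}.2. Conversely,
(\ref{indep}) gives $C=P/(\Delta_X)$ with $P$ polynomial in $\dim B$ variables. Lift these variables to
semi-invariants in $B$. Both $\Delta_X$ and $\Delta$ have weight $\kappa_\beta$, so $\Delta_X$ maps to
$a\Delta$ with $a\in\kk$. If $a=0$, then $B=C[\Delta]$ is a polynomial extension of $C$, contrary to
\ref{sym}.3. So $a\ne0$. The map $P\to B$ is then surjective, hence an isomorphism.

By \ref{models}, (\ref{indep}) implies the inequalities. Conversely, assume the inequalities. Fix a class
$L$ containing $l\ge1$ of the curves $\Gamma_i$. The part of degree $L$ in ${\mathfrak m}^2$ is spanned by
the $g\otimes g$ with $g$ reducible. So we must show that our $l$ points of $|L|$ impose independent
conditions on the quadrics containing all reducible members. The inequality $L^2\le K_X^2-6$ leaves the
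four cases below. In each of them the curves are smooth. So by \ref{surface}.2 our tuple has an open orbit
in $|L|^l$ under the identity component of ${\rm Aut}X$.

If $L^2=-1$, then $|L|$ is a point and there are no reducible members.

If $L^2=0$, then $|L|={\bf P}^1$. The group fixes the $j$ reducible members, so $j+l\le3$. Three points
impose independent conditions on binary quadratic forms.

If $L^2=1$, then $X$ is ${\bf P}^2$ blown up at $j\le2$ points and $|L|$ is the dual plane. The reducible
members form $j$ invariant lines. For $j=0$ we have $l\le4$ points, no three collinear, and they impose
independent conditions on conics. For $j=1$ the group has dimension $6$, so we have $l\le3$ linearly
independent points. They impose independent conditions on the residual lines. For $j=2$, two points and
two lines have a non-constant cross-ratio. So $l=1$, and the union of the two lines is the required conic.

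If $L^2\ge2$, then $X={\bf P}^1\times{\bf P}^1$ and $L=\OO(1,1)$. The reducible members form a quadric. The
others are graphs of elements of $PGL_2$. Two such elements $a,b$ have the conjugacy class of $a^{-1}b$ as
an invariant, so $l=1$.
\end{proof}

\section{Polynomial algebras of semi-invariants.}
\begin{theorem}\label{main}
Let $Q$ be any quiver without oriented cycles and $\alpha$ any dimension vector. The algebra
$\SI(Q,\alpha)$ is polynomial if and only if each connected component $(Q',\alpha')$ of the reduced pair
given by Algorithm \ref{alg} satisfies one of the following conditions:

(i) $Q'$ is an extended Dynkin quiver and $\alpha'=p\delta$ with $p\ge2$;

(ii) $\alpha'$ is a Schur root and $q(\alpha')=|Q'_0|-|Q'_1|$;

(iii) $\alpha'=2\beta$ with $q(\beta)=-1$, and on the del Pezzo surface $X$ of the reduction of $(Q',\beta)$
every irreducible curve $\Gamma_i$ of strictly semistable points has $\Gamma_i^2\le K_X^2-6$.
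\end{theorem}
\begin{proof}
By \ref{alg}, $\SI(Q,\alpha)$ is a polynomial extension of the tensor product of the algebras
$\SI(Q',\alpha')$. So it is regular if and only if all of them are. If $\alpha'$ is not a Schur root, then
$(i)$ holds by \ref{split}, and $\SI(Q',\alpha')$ is polynomial by \cite[Theorem~8.2]{sh}. Schur roots that
are not doubled are covered by \ref{schur}. Doubled ones are covered by \ref{half} and \ref{doubled}.
\end{proof}

For the root $\delta$ of an extended Dynkin quiver, $(ii)$ says that $|Q_0|=|Q_1|$, that is, the type is
$\widetilde{A_n}$. This agrees with \cite[Theorem~8.2]{sh}. For many wild pairs no reduction is needed.

\begin{corollary}
Suppose that $\alpha$ is not doubled and $(\nu,\alpha-\nu)\le-2$ for all $0<\nu<\alpha$. Then
$\SI(Q,\alpha)$ is polynomial if and only if $\alpha={\bf 1}=(1,\dots,1)$.
\end{corollary}
\begin{proof}
For $\alpha={\bf 1}$ the group $G'$ is trivial. Let $\alpha={\bf 1}+\gamma$ with $\gamma\ne0$. Taking
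$\nu=e_a$ gives $(\alpha,e_a)\le0$. By (\ref{count1}) and (\ref{count2}), $\alpha$ is an imaginary Schur
root. There are no decompositions (\ref{div}), so the pair is reduced. Finally,
$2q(\alpha)-2q({\bf 1})=(\alpha,\gamma)+({\bf 1},\gamma)<0$, and \ref{schur} applies.
\end{proof}

\begin{example}
The inequality in $(iii)$ holds for the six models in \ref{models}, but it can fail. Take
$Q:\circ\to\circ\rightrightarrows\circ$ and $\beta=(1,3,2)$. The $SL_3$-invariants are generated by four
minors and four scalar products, subject to one bilinear relation. They form four copies of the standard
$SL_2$-module. So $\Spec A$ is a hyperplane section of the Pl\"ucker quadric cone:
$$A=\kk[x,y,z,u,v]/(uv-xz+y^2),$$
where $x,y,z$ have weight $\kappa_\beta/3$. This algebra has dimension $4$ and its weights have rank $2$,
so generic stabilizers are scalar and $\beta$ is a Schur root. It has an isolated singularity, so the pair
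is reduced by \ref{red2}. Here $X={\bf P}^2$, and $\Gamma$ is the conic $xz=y^2$. Since
$\Gamma^2=4>K_X^2-6$, the algebra $\SI(Q,(2,6,4))$ is not polynomial.
\end{example}

\end{document}
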